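\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eu}[1]{\langle#1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ddim}{\underline{dim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\numberwithin{equation}{section}

\begin{document}

\title{Quasihomogeneity of quiver linear free divisors}
\author{Claude}
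\date{Autonomous unpublished manuscript}

\begin{abstract}
Granger, Mond and Schulze proved that the linear free divisors of Dynkin quivers are locally quasihomogeneous, and that those of tame quivers are locally weakly quasihomogeneous.
We show that the second statement fails for wild quivers.
The counterexample is a divisor in $\CC^{574}$ defined by a quiver of type $E_{10}$, and it gives counterexamples of type $E_n$ for all $n\ge10$.

For an arbitrary quiver linear free divisor, we determine the points at which it is quasihomogeneous and those at which it is weakly quasihomogeneous.
We deduce the optimal form of the first statement: a quiver linear free divisor is locally quasihomogeneous if and only if it is Koszul free, and this can be read off from the Tits form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear free divisors are the reduced hypersurfaces $D$ in a complex vector space whose logarithmic vector fields are freely generated by linear ones.
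Many of them come from quivers, by a construction of Buchweitz and Mond~\cite{BM06}.
If $d$ is a real Schur root of a quiver $Q$, then the representation space $\Rep(Q,d)$ has an open orbit, and for suitable $(Q,d)$ its complement is a linear free divisor.

A divisor is \emph{weakly quasihomogeneous} at a point if, in some local analytic coordinates centered there, it has a reduced equation which is weighted homogeneous of positive degree for non-negative weights.
It is \emph{quasihomogeneous} at the point if the weights can be taken positive.
One adds the word \emph{locally} when the property holds at all points of the divisor.
By work of Castro-Jim\'enez et al.~\cite{CGHU07} and Narv\'aez-Macarro~\cite[Rem.~1.7.4]{Nar08}, the logarithmic comparison theorem holds for every locally weakly quasihomogeneous free divisor (see also \cite[Thm.~3.14]{CMN23}).
With this application in view, Granger, Mond and Schulze proved the following result \cite[Thms.~3.22, 3.24, 3.25]{GMS11}.

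\begin{thm}[Granger--Mond--Schulze]\label{gms}
Let $(Q,d)$ define a linear free divisor $D$.
\begin{enumerate}
\item\label{gms1} $D$ is weakly quasihomogeneous at each of its points which has a preprojective or preinjective direct summand.
\item\label{gms2} If $Q$ is a Dynkin quiver, then $D$ is locally quasihomogeneous.
\item\label{gms3} If $Q$ is tame, then $D$ is locally weakly quasihomogeneous.
\end{enumerate}
\end{thm}

Two questions remain.
What are the exact conditions behind \eqref{gms1} and \eqref{gms2}?
Does \eqref{gms3} hold for all quivers?

The weaker property of strong Euler homogeneity does hold for all quivers \cite[Thm.~3.19]{GMS11}.
Del Valle Rodr\'iguez~\cite{dV25} found a linear free divisor without this property, and Liao and Zhang~\cite{LZ26} report free divisors without it which satisfy the logarithmic comparison theorem.
These divisors are not locally weakly quasihomogeneous, but for a reason that does not occur for quivers.

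To answer the first question, we attach to a representation $M$ a directed graph $\Gamma(M)$.
Its vertices are the summands $M_i$ in a decomposition of $M$ into indecomposables, and there is an arrow $M_i\to M_j$ whenever $\Ext(M_i,M_j)\ne0$.
Write $q$ for the Tits form of $Q$.
Theorems~\ref{point} and \ref{koszul} give the following.

\begin{thm}\label{mainA}
Let $(Q,d)$ define a linear free divisor $D$.
\begin{enumerate}
\item\label{A1} $D$ is weakly quasihomogeneous at $M\in D$ if and only if $\Gamma(M)$ is not strongly connected.
It is quasihomogeneous at $M$ if and only if $\Gamma(M)$ has no oriented cycle.
\item\label{A2} $D$ is locally quasihomogeneous if and only if it is Koszul free, if and only if $q(e)>0$ for all $0<e\le d$.
\end{enumerate}
\end{thm}

The sufficiency of the conditions in \eqref{A1} is \cite[Prop.~3.21]{GMS11}; we add their necessity.
Part~\eqref{A2} contains the Dynkin case, which was also treated by Feh\'er and Patakfalvi~\cite{FP09}.
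It removes the word ``weakly'' from Theorem~\ref{gms}.\eqref{gms3} when the generic representation is regular, and it applies to wild quivers as well.

Our main result, proved in Section~\ref{wild}, answers the second question in the negative.
We denote by $E_n$ the tree with one branch vertex and three arms of $1$, $2$ and $n-4$ further vertices.
Thus $E_9=\tilde E_8$ is tame and $E_{10}$ is wild.

\begin{thm}\label{mainB}
The quiver with dimension vector
\begin{equation}\label{E10}
\xymatrix@R=12pt@C=13pt{
&&&&&&6\ar[d]\\
1\ar[r]&2\ar[r]&5\ar[r]&8\ar[r]&10\ar[r]&11\ar[r]&12&8\ar[l]&4\ar[l]}
\end{equation}
defines a linear free divisor in $\CC^{574}$ which is not locally weakly quasihomogeneous.
\end{thm}

In particular, a linear free divisor with reductive group need not be locally weakly quasihomogeneous.
The theorem does not assert that the logarithmic comparison theorem fails for this divisor; it shows that the criterion quoted above does not cover all quivers.
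Using reflection functors, we conclude that Theorem~\ref{gms}.\eqref{gms3} is sharp in the series $E_n$.

\begin{cor}\label{En}
Let $Q$ be any orientation of $E_n$, $n\ge6$.
All linear free divisors defined by $Q$ are locally weakly quasihomogeneous if and only if $n\le9$.
\end{cor}

We do not know whether some other quiver with fewer than ten vertices carries a counterexample.

\section{Linear free divisors}

\subsection{The associated group}

Let $D=\{f=0\}\subset V$ be a linear free divisor, with $f$ reduced.
Let $G$ be the identity component of the group of linear automorphisms of $V$ preserving $D$, and $\fg$ its Lie algebra.
If $(A_i)$ is a basis of $\fg$, then the vector fields $\delta_i\colon x\mapsto A_ix$ form a basis of $\Der(-\log D)$ at every point (see \cite[\S2.1]{GMS11}).
There is a character $\chi$ of $G$ such that
\[
f(gx)=\chi(g)f(x),\qquad \delta_i(f)=d\chi(A_i)f.
\]
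For $p\in V$, the isotropy group $G_p$ and its Lie algebra $\fg_p$ act on the normal space $N_p=V/\fg p$ to the orbit of $p$.

\subsection{Weights on the normal space}

Part~\eqref{n2} of the next result is a variant of \cite[Prop.~2.18]{GMS11}.
Part~\eqref{n1} goes in the opposite direction.

\begin{prp}\label{normal}
Let $p\in D$.
\begin{enumerate}
\item\label{n1} If $D$ is weakly quasihomogeneous (quasihomogeneous) at $p$, then there is an $A\in\fg_p$ with $d\chi(A)=1$ whose eigenvalues on $N_p$ are real and non-negative (positive).
\item\label{n2} If $\lambda\colon\GG_m\to G_p$ has non-negative (positive) weights on $N_p$ and $\chi\circ\lambda\ne1$, then $D$ is weakly quasihomogeneous (quasihomogeneous) at $p$.
\end{enumerate}
\end{prp}

\begin{proof}
\eqref{n1}
Let $uf$ be a weighted homogeneous local equation, where $u$ is a unit.
Dividing the Euler vector field by the degree, we obtain a vector field $\eta$ with $\eta(p)=0$ and $\eta(uf)=uf$, whose linear part $L$ at $p$ has non-negative (positive) eigenvalues.
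As $\eta$ is logarithmic, $\eta=\sum a_i\delta_i$ for some holomorphic germs $a_i$.
Set $A=\sum a_i(p)A_i$.
Then $Ap=\eta(p)=0$, and
\[
L(v)=Av+\sum d_pa_i(v)\,A_ip\equiv Av\pmod{\fg p}.
\]
Hence $L$ preserves $\fg p$ and induces the same endomorphism of $N_p$ as $A$.
This gives the claim on the eigenvalues.
Evaluating $1=\eta(u)/u+\sum a_i\,d\chi(A_i)$ at $p$ gives $d\chi(A)=1$.

\eqref{n2}
Choose a $\lambda$-stable complement $N$ of $\fg p$ in $V$ and a complement $\fm$ of $\fg_p$ in $\fg$.
The map $(B,y)\mapsto\exp(B)(p+y)$ is an isomorphism of germs $(\fm\times N,0)\to(V,p)$, and it pulls $f$ back to $e^{d\chi(B)}f(p+y)$.
So the polynomial $h(y)=f(p+y)$ is a reduced local equation of $D$ in these coordinates.
It satisfies
\begin{equation}\label{slice}
h\ne0,\qquad h(\lambda(t)y)=\chi(\lambda(t))\,h(y).
\end{equation}
Thus $h$ is weighted homogeneous of non-zero degree, and the degree is positive because no weight is negative.
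As $h$ does not involve the coordinates on $\fm$, we may give them weight $1$.
\end{proof}

In \cite[\S2.4]{GMS11}, weak quasihomogeneity is defined by the existence of a vector field $\eta$ as in the proof of \eqref{n1}.
That proof uses nothing else, so our results hold for either definition.

\section{Quiver representations}

\subsection{Representation spaces}

We refer to \cite{CB92} and \cite[\S3]{GMS11} for the material of this subsection.
Let $Q$ be a connected quiver with vertex set $Q_0$.
For dimension vectors, $e\le d$ is meant componentwise, and $e<d$ means $e\le d$ and $e\ne d$.
The Euler form, its symmetrization and the Tits form are
\[
\eu{x,y}=\sum_{i\in Q_0}x_iy_i-\sum_{i\to j}x_iy_j,\qquad
(x,y)=\eu{x,y}+\eu{y,x},\qquad q(x)=\eu{x,x}.
\]
We write $\Ext$ for $\Ext^1$.
For representations $M$ and $N$ one has
\begin{equation}\label{euler}
\eu{M,N}:=\eu{\ddim M,\ddim N}=\dim\Hom(M,N)-\dim\Ext(M,N).
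\end{equation}
Since $\Ext^2$ vanishes,
\begin{equation}\label{hered}
\Ext(N,Y)\to\Ext(I,Y)\text{ is surjective for all $I\subset N$ and all $Y$.}
\end{equation}
One calls $M$ \emph{rigid} if $\Ext(M,M)=0$, and a \emph{brick} if $\End(M)=\CC$.
The dimension vectors of rigid bricks are the \emph{real Schur roots}.

The group $G=\bigl(\prod_i\GL_{d_i}(\CC)\bigr)/\CC^*$ acts on $V=\Rep(Q,d)$, and its orbits are the isomorphism classes.
At a point $M\in V$ we have
\begin{equation}\label{iso}
\fg_M=\End(M)/\CC,\qquad N_M=\Ext(M,M),
\end{equation}
and $A\in\End(M)$ acts on $N_M$ by $\xi\mapsto A\xi-\xi A$.
In particular a rigid representation has an open orbit, so it is determined by its dimension vector.

Let $d$ be sincere, that is, $d_i>0$ for all $i$.
The pair $(Q,d)$ \emph{defines a linear free divisor} $D$ if $V$ has an open orbit whose complement $D$ is a linear free divisor with group $G$.
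In this case $Q$ is a tree, the open orbit consists of bricks, and every point of $D$ is decomposable \cite[Cor.~3.6, Thm.~3.10]{GMS11}.
We shall use the following criterion \cite[Prop.~3.9]{GMS11}.

\begin{prp}\label{dense}
Let $d$ be a sincere real Schur root.
If every irreducible component of the complement of the open orbit contains a dense orbit, then $(Q,d)$ defines a linear free divisor.
\end{prp}

\subsection{The extension graph}

The following graph appears, for regular representations of tame quivers, in the proof of \cite[Thm.~3.25]{GMS11}.

\begin{dfn}
Let $M=M_1\oplus\dots\oplus M_r$ with indecomposable, possibly isomorphic, summands $M_i$.
The \emph{extension graph} $\Gamma(M)$ has vertices $1,\dots,r$, and an arrow $i\to j$ whenever $\Ext(M_i,M_j)\ne0$.
Loops are allowed and count as oriented cycles.
The graph is \emph{strongly connected} if there is an oriented path from each vertex to each other vertex.
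\end{dfn}

By the Krull--Schmidt theorem, $\Gamma(M)$ does not depend on the decomposition.

\begin{thm}\label{point}
Let $(Q,d)$ define a linear free divisor $D$, and let $M\in D$.
Then $D$ is weakly quasihomogeneous at $M$ if and only if $\Gamma(M)$ is not strongly connected, and quasihomogeneous at $M$ if and only if $\Gamma(M)$ has no oriented cycle.
\end{thm}

\begin{proof}
Assume that $D$ is weakly quasihomogeneous at $M$.
Let $A\in\End(M)$ represent the element given by Proposition~\ref{normal}.\eqref{n1}.
The generalized eigenspaces $M^\mu$ of $A$ are subrepresentations with direct sum $M$.
We choose the decomposition of $M$ so that each $M_i$ is a summand of some $M^{\mu_i}$.
The subspace $\Ext(M^\mu,M^\nu)$ of $N_M$ is $A$-stable, and $A-(\nu-\mu)$ acts nilpotently on it.
So $\mu_j-\mu_i$ is an eigenvalue of $A$ on $N_M$ for every arrow $i\to j$, and hence is real and non-negative.

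If $\Gamma(M)$ were strongly connected, all $\mu_i$ would be equal.
Then $A$ would be nilpotent modulo scalars, which contradicts $d\chi(A)=1$.
If $D$ is quasihomogeneous at $M$, we can choose $A$ with $\mu_j-\mu_i>0$ for all arrows $i\to j$, and this excludes oriented cycles.

Conversely, assume that $\Gamma(M)$ is not strongly connected.
Choose a vertex from which not all vertices can be reached.
Set $w_i=1$ at this vertex and at those that can be reached from it, and $w_i=0$ elsewhere.
Then the $w_i$ are not all equal, and $w_i\le w_j$ for all arrows $i\to j$.
If $\Gamma(M)$ has no oriented cycle, choose instead distinct integers $w_1,\dots,w_r$ with $w_i<w_j$ for all arrows $i\to j$; recall that $r\ge2$.

Let $\lambda(t)$ act on $M_i$ as $t^{w_i}$.
Its weights on $N_M$ are non-negative in the first case and positive in the second.
By Proposition~\ref{normal}.\eqref{n2}, it remains to show that $\chi\circ\lambda\ne1$.
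Otherwise the polynomial $h$ in \eqref{slice} would depend only on the coordinates of weight zero.
There would then be a $\lambda$-fixed point $M+y$ outside $D$.
This is impossible, since such a point is a brick and $\lambda$ does not act by scalars.
\end{proof}

\subsection{Local quasihomogeneity}

We first show that oriented cycles are detected by the Tits form.
By a \emph{cycle} we mean a sequence $Y_1,\dots,Y_k$ of indecomposable representations, with $k\ge1$ and indices modulo $k$, such that $\Ext(Y_i,Y_{i+1})\ne0$ for all $i$.
Its \emph{size} is the vector $\sum_i\ddim Y_i$.

\begin{lem}\label{cycle}
If there is a cycle of size at most $d$, then $q(e)\le0$ for some $0<e\le d$.
\end{lem}

\begin{proof}
Take a cycle $Y_1,\dots,Y_k$ whose size $e\le d$ is minimal.
By a lemma of Ringel \cite[\S2, Lem.~2]{CB92}, an indecomposable representation which is not a brick contains a brick with self-extensions.
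Such a brick is a cycle by itself, so by minimality every $Y_i$ is a brick.

We claim that $\Hom(Y_i,Y_j)=0$ for $i\ne j$.
Suppose that there is a non-zero map $Y_i\to Y_j$, with kernel $K$ and image $I$.
As $\Ext(Y_i,Y_{i+1})\ne0$, one of the spaces $\Ext(I,Y_{i+1})$ and $\Ext(K,Y_{i+1})$ is non-zero.

In the first case $\Ext(Y_j,Y_{i+1})\ne0$ by \eqref{hered}.
Then $Y_{i+1},\dots,Y_j$ is a cycle which omits $Y_i$, against minimality.

In the second case $\Ext(K',Y_{i+1})\ne0$ for an indecomposable summand $K'$ of $K$.
If $\Ext(I,K')$ were zero, the projection $K\to K'$ would extend to $Y_i$, and $K'$ would be a proper direct summand of $Y_i$.
So $\Ext(I,K')\ne0$, and $\Ext(Y_j,K')\ne0$ by \eqref{hered}.
Then $K',Y_{i+1},\dots,Y_j$ is a cycle of smaller size.
This proves the claim.

For $Y=\bigoplus_iY_i$ we now have $\dim\End(Y)=k\le\dim\Ext(Y,Y)$.
Hence $q(e)\le0$ by \eqref{euler}.
\end{proof}

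\begin{thm}\label{koszul}
Let $(Q,d)$ define a linear free divisor $D$.
The following conditions are equivalent:
\begin{enumerate}
\item\label{k1} $D$ is locally quasihomogeneous.
\item\label{k2} $D$ is Koszul free.
\item\label{k3} $\Rep(Q,d)$ has finitely many orbits.
\item\label{k4} $q(e)>0$ for all $0<e\le d$.
\end{enumerate}
\end{thm}

The implication \eqref{k1}$\Rightarrow$\eqref{k2} holds for all free divisors \cite{CN02}, and the pairs $(Q,d)$ satisfying \eqref{k3} were characterized by Bobi\'nski~\cite{Bob19}.
The point of the theorem is that the other conditions imply \eqref{k1}.

\begin{proof}
A free divisor is Koszul free exactly when its logarithmic stratification is locally finite \cite[Thm.~7.4]{GMNS09}.
Here the strata are the $G$-orbits.
They are cones, so all of them meet every neighborhood of $0$.
This proves \eqref{k2}$\Leftrightarrow$\eqref{k3}.

Assume \eqref{k1}.
By Theorem~\ref{point}, no $\Gamma(M)$ with $M\in D$ has a loop.
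So all indecomposable summands of points of $D$ are rigid, and they are determined by their dimension vectors.
This gives \eqref{k3}.

Assume \eqref{k3}, and let $0<e\le d$.
Adding a fixed representation of dimension $d-e$ is injective on isomorphism classes, so $\Rep(Q,e)$ has finitely many orbits.
One of them is open.
For $Y$ in this orbit, \eqref{euler} and \eqref{iso} give $q(e)=\dim\End(Y)>0$.
This proves \eqref{k4}.

Finally assume \eqref{k4}.
By Lemma~\ref{cycle}, no $\Gamma(M)$ has an oriented cycle, and \eqref{k1} follows from Theorem~\ref{point}.
\end{proof}

\begin{cor}
A tame quiver linear free divisor with regular generic representation is locally quasihomogeneous.
\end{cor}

\begin{proof}
The Tits form is positive except on the multiples of the minimal imaginary root $\delta$, and $d<\delta$ by the proof of \cite[Thm.~3.25]{GMS11}.
\end{proof}

\begin{exa}
Take a path with dimensions $1,2,\dots,m,\dots,2,1$, and join its middle vertex to one more vertex of dimension $1$ (compare \cite{MWZ99}).
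Any orientation of this tree is wild for $m\ge5$.
Let $0<e\le d$ have values $x_j$ on the path, extended by zeros at both ends, value $x$ in the middle, and value $\epsilon\in\{0,1\}$ at the extra vertex.
Then
\[
q(e)=\tfrac12\sum_j(x_{j+1}-x_j)^2+\epsilon(1-x)\ge\max_jx_j+\epsilon(1-x)\ge1,
\]
and $q(d)=1$.
By Lemma~\ref{cycle}, all indecomposables of dimension at most $d$ are rigid.
So there are finitely many orbits, and $d$ is a real Schur root.
By Proposition~\ref{dense} and Theorem~\ref{koszul}, we obtain a locally quasihomogeneous linear free divisor.
\end{exa}

\subsection{Reflection functors}

Let $k$ be a source or sink of a tree $Q$ with at least three vertices.
Reversing the arrows at $k$ gives a quiver $Q^*$.
For a dimension vector $x$, let $x^*$ be obtained by replacing $x_k$ with $\sum_jx_j-x_k$, where $j$ runs over the neighbors of $k$.

If $(Q,d)$ defines a linear free divisor $D$, then $(Q^*,d^*)$ defines a linear free divisor $D^*$, where the vertex $k$ is to be deleted if $d^*_k=0$.
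The latter happens exactly when $k$ is a leaf and both $k$ and its neighbor have dimension $1$.
Conversely, attaching a leaf of dimension $1$ to a vertex of dimension $1$ preserves linear freeness \cite[Thm.~3.29, Prop.~3.32]{GMS11}.

\begin{prp}\label{refl}
$D$ is locally weakly quasihomogeneous if and only if $D^*$ is.
\end{prp}

\begin{proof}
For both quivers, the simple representation $S_k$ is projective or injective.
So a decomposable representation with strongly connected extension graph has no summand $S_k$.
The reflection functor \cite{BGP73} is an equivalence between the categories of representations of $Q$ and of $Q^*$ without such a summand, and it acts on dimension vectors by $x\mapsto x^*$.
This map identifies the two Euler forms, so by \eqref{euler} the functor preserves extension graphs.
The claim follows from Theorem~\ref{point}.
\end{proof}

\subsection{Exceptional sequences}

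To recognize a linear free divisor in high dimension, we use a test which involves only the Euler form.
Let $Q$ have $n\ge2$ vertices and no oriented cycle.
For a vector $e$ with $q(e)=1$, let $s_e(x)=x-(x,e)e$.
The \emph{real roots} are the images of the unit vectors under the group generated by their reflections.

An \emph{exceptional sequence} is a sequence $X_1,\dots,X_n$ of rigid bricks such that $\Hom(X_j,X_i)=0=\Ext(X_j,X_i)$ for $i<j$.
For instance, the simple representations form one when suitably ordered.
Let $c$ be the product of the corresponding reflections, in this order.
Igusa and Schiffler \cite[Thm.~1.4, \S4]{IS10} proved that positive real roots $e_1,\dots,e_n$ are the dimension vectors of an exceptional sequence if and only if $s_{e_1}\cdots s_{e_n}=c$.

\begin{prp}\label{test}
Let $e_1,\dots,e_{n-1},e_n=d$ be positive real roots such that
\begin{enumerate}
\item\label{t1} $\eu{e_j,e_i}=0$ for $1\le i<j\le n$,
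\item\label{t2} $e_i<d$ and $\eu{e_i,d}=1$ for $1\le i<n$.
\end{enumerate}
Then $(Q,d)$ defines a linear free divisor.
\end{prp}

\begin{proof}
The matrix $(\eu{e_i,e_j})$ is unitriangular, so the $e_i$ form a basis of $\ZZ^{Q_0}$.
In particular $d$ is sincere, by \eqref{t2}.

For $x\in\ZZ^{Q_0}$, set $y=s_{e_1}\cdots s_{e_n}(x)$.
Then $y=x-\sum_ja_je_j$, where $a_j=(x-\sum_{k>j}a_ke_k,e_j)$.
Using \eqref{t1} we find
\[
(x,e_j)=a_j+\sum_{k>j}a_k\eu{e_j,e_k}=\eu{e_j,x-y}.
\]
Hence $\eu{z,y}=-\eu{x,z}$ for all $z$.
This determines $y$ without reference to the $e_i$.
The same computation applies to the simple roots, so $s_{e_1}\cdots s_{e_n}=c$.
Thus there is an exceptional sequence $X_1,\dots,X_{n-1},X$ with dimension vectors $e_1,\dots,e_{n-1},d$, and $d$ is a real Schur root.

Fix $i<n$.
By \eqref{t2} there is a non-zero map $X_i\to X$.
Since both representations are indecomposable and $\Ext(X,X_i)=0$, this map is injective or surjective \cite[Lem.~4.1]{HR82}.
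As $e_i<d$, we get an exact sequence
\begin{equation}\label{schofield}
0\to X_i\to X\to R_i\to0.
\end{equation}
By \eqref{hered} we have $\Ext(X_i,X)=0$, so $\dim\Hom(X_i,X)=1$.
Applying $\Hom(X_i,-)$ to \eqref{schofield} gives $\Hom(X_i,R_i)=0$.
Applying $\Hom(X,-)$ gives $\Hom(X,R_i)=\CC$, and hence $\End(R_i)=\CC$.
Finally $\Hom(R_i,X_i)\subset\Hom(X,X_i)=0$.
So $\dim\End(X_i\oplus R_i)=2$.
Since $q(d)=1$, the orbit of $X_i\oplus R_i$ has codimension $1$ by \eqref{euler} and \eqref{iso}.

These $n-1$ orbits are distinct.
Indeed, the $e_i$ are distinct, and $e_i\ne d-e_j$ because $\eu{d,e_i}=0$ and $\eu{d,d-e_j}=1$.

As $\dim G=\dim V$, the complement of the open orbit is the hypersurface on which the determinant of $\fg\to V$, $A\mapsto Ax$, vanishes.
The equations of its irreducible components are relative invariants with independent characters \cite[\S4, Lem.~4]{SK77}.
The character group of $G$ has rank $n-1$, so there are at most $n-1$ components.
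They are therefore the closures of the orbits just found, and Proposition~\ref{dense} applies.
\end{proof}

The sequences \eqref{schofield} are the Schofield sequences of $X$; see \cite{Rin96} for the general theory.

\subsection{The wild case}\label{wild}

Let $(Q,d)$ be as in \eqref{E10}.
We record a dimension vector by its increments along the three arms, starting from $0$ and moving towards the center:
\[
x=(a_1a_2\,|\,b_1b_2b_3\,|\,c_1c_2\dots c_7).
\]
Thus the dimensions on the long arm are $c_1,c_1+c_2,\dots,c_1+\dots+c_6$, and likewise on the other arms.
Each of the three blocks adds up to the dimension $m(x)$ at the center.
In this notation
\[
d=(66\,|\,444\,|\,1133211),\qquad m(d)=12.
\]
Let $\hat y$ be obtained from $y$ by replacing each entry with the sum of the later entries in its block.
An arm with increments $u_i$ in $x$ and $u'_i$ in $y$ contributes $-\sum_{i<j}u_iu'_j$ to the Euler form.
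Therefore
\begin{equation}\label{form}
\eu{x,y}=m(x)\,m(y)-x\cdot\hat y,
\end{equation}
where the dot denotes the standard scalar product of the $12$ entries.

\begin{prp}\label{lfd}
$(Q,d)$ defines a linear free divisor $D\subset\CC^{574}$.
\end{prp}

\begin{proof}
We have $\hat d=(6,0\,|\,8,4,0\,|\,11,10,7,4,2,1,0)$, so $q(d)=144-36-48-59=1$ and $\dim V=\sum_id_i^2-1=574$.
Consider the following nine vectors, all of which satisfy $0<v_i<d$.
The last two columns are computed from \eqref{form}.
\[
\begin{array}{c|c|c|c|c|c}
i&m(v_i)&v_i&\hat v_i&\eu{v_i,d}&\eu{d,v_i}\\ \hline
1&1&(01\,|\,010\,|\,0010000)&(10\,|\,100\,|\,1100000)&1&0\\
2&2&(11\,|\,101\,|\,0010100)&(10\,|\,110\,|\,2211000)&1&0\\
3&3&(21\,|\,111\,|\,0011001)&(10\,|\,210\,|\,3321110)&1&0\\
4&4&(22\,|\,112\,|\,0111100)&(20\,|\,320\,|\,4321000)&1&0\\
5&6&(33\,|\,222\,|\,1012110)&(30\,|\,420\,|\,5542100)&1&0\\
6&4&(22\,|\,112\,|\,1011100)&(20\,|\,320\,|\,3321000)&0&1\\
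7&3&(21\,|\,111\,|\,0011010)&(10\,|\,210\,|\,3321100)&0&1\\
8&2&(11\,|\,110\,|\,0001100)&(10\,|\,100\,|\,2221000)&0&1\\
9&1&(01\,|\,100\,|\,0001000)&(10\,|\,000\,|\,1110000)&0&1
\end{array}
\]
The same formula gives
\[
\bigl(\eu{v_i,v_j}\bigr)_{i,j}=
\begin{pmatrix}
1&0&0&0&0&0&0&0&0\\
0&1&0&1&0&1&0&0&0\\
0&0&1&0&0&0&1&0&0\\
0&0&0&1&0&1&0&0&0\\
0&0&0&0&1&1&1&1&1\\
0&0&0&0&0&1&0&0&0\\
0&0&0&0&0&0&1&0&0\\
0&0&0&0&0&0&0&1&1\\
0&0&0&0&0&0&0&0&1
\end{pmatrix}.
\]
Set $e_i=v_i$ for $i\le5$, $e_i=d-v_i$ for $6\le i\le9$, and $e_{10}=d$.
For all $i\le9$ we then have $0<e_i<d$, $\eu{e_i,d}=1$ and $\eu{d,e_i}=0$.
Moreover, for $i\le j\le9$,
\[
\eu{e_j,e_i}=
\begin{cases}
-\eu{v_j,v_i}&\text{if }i\le5<j,\\
\phantom{-}\eu{v_j,v_i}&\text{otherwise.}
\end{cases}
\]
So $q(e_i)=1$ for all $i$, and $\eu{e_j,e_i}=0$ for $i<j$.
The diagram $E_{10}$ is hyperbolic, so every integer vector $e$ with $q(e)=1$ is a real root \cite[Prop.~5.10]{Kac90}.
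The claim now follows from Proposition~\ref{test}.
\end{proof}

It remains to find a point of $D$ with strongly connected extension graph.
For $1\le i\le2$, $1\le j\le3$ and $1\le k\le7$, consider the dimension vector whose only non-zero increments are $a_i=b_j=c_k=1$.
It equals $1$ on a connected subquiver and $0$ elsewhere.
Let $L_{ijk}$ be the corresponding indecomposable representation, with identity maps on this subquiver.

Let $P$ be the representation with $\CC^2$ at the center, $\CC$ at all other vertices and identity maps inside the arms, such that the three arms map onto three distinct lines in $\CC^2$.
It is a brick of dimension $(11\,|\,101\,|\,1000001)$.

\begin{proof}[Proof of Theorem~\ref{mainB}]
Set
\begin{align*}
M=P&\oplus L_{222}\oplus L_{133}^{\oplus2}\oplus L_{214}^{\oplus2}\oplus L_{125}\\
&\oplus L_{223}\oplus L_{134}\oplus L_{215}\oplus L_{126}.
\end{align*}
Adding up the increments gives $\ddim M=(66\,|\,444\,|\,1133211)=d$.
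As $M$ is decomposable, it is a point of the divisor $D$ of Proposition~\ref{lfd}.

By \eqref{form}, $\eu{L_{ijk},L_{i'j'k'}}=-1$ if exactly two of the inequalities $i<i'$, $j<j'$, $k<k'$ hold.
Similarly,
\[
\eu{P,L_{22k}}=\eu{L_{12k},P}=2-3=-1\qquad\text{for }2\le k\le6.
\]
By \eqref{euler}, a negative value of the Euler form forces a non-zero extension group.
So $\Gamma(M)$ contains the oriented cycles
\begin{gather*}
P\to L_{222}\to L_{133}\to L_{214}\to L_{125}\to P,\\
P\to L_{223}\to L_{134}\to L_{215}\to L_{126}\to P.
\end{gather*}
In the first of them, either copy of $L_{133}$ and of $L_{214}$ may be used.
Thus every vertex lies on an oriented cycle through $P$, and $\Gamma(M)$ is strongly connected.
By Theorem~\ref{point}, $D$ is not weakly quasihomogeneous at $M$.
\end{proof}

Corollary~\ref{En} follows from Theorem~\ref{gms} and our last result.

\begin{thm}
Let $Q'$ be any orientation of a tree obtained from $E_{10}$ by attaching trees, possibly none, at the end $v$ of the long arm.
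Then there is a $d'$ such that $(Q',d')$ defines a linear free divisor which is not locally weakly quasihomogeneous.
\end{thm}

\begin{proof}
Start with the pair \eqref{E10}, for which $d_v=1$.
Deleting an arrow divides the tree into two parts; let $C$ be the one not containing $v$.
We can reverse this arrow, and no other, by reflecting once at each vertex of $C$.
The vertices are taken in such an order that each is a sink when its turn comes if the arrow points into $C$, and a source otherwise.
In this way we reach every orientation of $E_{10}$ without reflecting at $v$.

By Proposition~\ref{refl}, each step gives a linear free divisor which is not locally weakly quasihomogeneous.
No vertex is deleted on the way, by Theorem~\ref{gms}, since all proper subtrees of $E_{10}$ are Dynkin or tame.
At the end we still have $d_v=1$.
We now add the remaining vertices of $Q'$ one at a time, as leaves of dimension $1$, and apply Proposition~\ref{refl} at each new leaf.
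\end{proof}

\end{document}
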